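# Dimension data of irreducible subgroups of reductive algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive algebraic group over an algebraically closed field. The dimension datum of a connected reductive subgroup $X$ assigns to each $G$-module the Euler characteristic of its $X$-cohomology, which in characteristic $0$ is the dimension of the space of $X$-fixed vectors. Langlands asked whether dimension data determine subgroups and whether they are linearly independent. Both statements are known to fail in general. We prove that both hold, up to the unavoidable equivalence, for connected subgroups lying in no proper parabolic subgroup, for every $G$ and in every characteristic. This extends a theorem of Larsen and Pink on irreducible subgroups of $\mathrm{GL}_n(\mathbb C)$. The proof uses no classification of subgroups.

## 1. Introduction

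Let $G$ be a connected reductive algebraic group over an algebraically closed field $K$ of characteristic $p\ge 0$. A closed subgroup of $G$ is *$G$-irreducible*, in the sense of Serre [Se], if no proper parabolic subgroup of $G$ contains it. For $G=\mathrm{GL}(V)$ this means that it acts irreducibly on $V$. In the theory of automorphic forms such subgroups are called elliptic, and they are the images of discrete parameters.

Liebeck and Testerman [LT] established the basic properties of irreducible connected subgroups. Thomas [Th] classified them for $G$ of exceptional type, and one further class of maximal subgroups of $E_8$ for $p=3$ was found later in [CST]; see [LST] for a survey. Thomas observed from his tables that, with one exception, these subgroups are determined by their composition factors on the adjoint module. This paper asks how much representation-theoretic information is needed to recognise an irreducible subgroup of an arbitrary reductive group.

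We allow ourselves one integer for each module. For a connected reductive subgroup $X$ and a finite-dimensional $G$-module $V$, put
$$D_X(V)=\sum_{i\ge 0}(-1)^i\dim H^i(X,V).$$
We call $D_X$ the *dimension datum* of $X$. It depends only on the composition factors of $V\downarrow X$. It equals $\dim V^X$ if $p=0$, or if $V\downarrow X$ has a good filtration. When $p=0$ we use the definition $D_H(V)=\dim V^H$ for disconnected reductive subgroups $H$ as well.

In Langlands' programme Beyond Endoscopy [La], the numbers $\dim V^H$ are the expected orders of poles of automorphic $L$-functions. He asked whether they determine $H$, and whether the functions $D_H$ are linearly independent. The following is known over $\mathbb C$.

Larsen and Pink [LP] proved that the dimension datum of a connected semisimple subgroup of $\mathrm{GL}(V)$ determines its isomorphism type. They showed that it determines the conjugacy class when the subgroup is irreducible on $V$, but not in general. An, Yu and Yu [AYY] found non-isomorphic connected subgroups with equal dimension data, and showed that linear independence fails. Yu [Yu] classified equalities and linear relations between dimension data in terms of root systems, and also studied subgroups of unitary groups that are irreducible on the natural module.

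We show that none of these failures occurs among irreducible connected subgroups. Call connected reductive subgroups $X$ and $Y$ *torally conjugate* if some $G$-conjugate of $X$ has a maximal torus in common with $Y$, and the two groups have the same roots on that torus. Torally conjugate subgroups have equal dimension data, so this is the finest equivalence that dimension data could detect.

**Theorem 1.** *Let $G$ be a connected reductive algebraic group over an algebraically closed field of any characteristic. Let $X_1,\dots,X_k$ be $G$-irreducible connected subgroups, no two of which are torally conjugate. Then $D_{X_1},\dots,D_{X_k}$ are linearly independent over $\mathbb C$.*

In particular, one number for each module recovers all the composition factors of all modules.

**Corollary 1.** *For $G$-irreducible connected subgroups $X$ and $Y$, the following are equivalent.*

1. *$D_X=D_Y$.*
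2. *$X$ and $Y$ are torally conjugate.*
3. *There is an isomorphism $X\to Y$ under which every $G$-module has the same composition factors for $X$ as for $Y$.*

For simple groups we can pass from toral conjugacy to conjugacy. Part (3) below is the only place where we use a classification of subgroups.

**Corollary 2.** *Let $X$ and $Y$ be $G$-irreducible connected subgroups with $D_X=D_Y$.*

1. *If $G=\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$, then $X$ and $Y$ are conjugate in $G$.*
2. *If $G=\mathrm{SO}(V)$ and $p\ne2$, then $X$ and $Y$ are conjugate in $\mathrm O(V)$.*
3. *If $G$ is simple of exceptional type and $(G,p)\neq(E_8,3)$, then either $X$ and $Y$ are conjugate in $\mathrm{Aut}(G)$, or they are one of the pairs of subgroups $A_2<E_8$ in [Th, Corollary 1(2)].*

Over $\mathbb C$ the theorem also constrains disconnected subgroups, and only one of the two subgroups being compared needs to satisfy an irreducibility hypothesis.

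**Corollary 3.** *Let $K=\mathbb C$.*

1. *Let $H$ and $H'$ be reductive subgroups with $D_H=D_{H'}$, and suppose that $H^\circ$ is $G$-irreducible. Then $H^\circ$ and $(H')^\circ$ are torally conjugate, and $H$ and $H'$ have the same number of components.*
2. *Suppose that $\sum c_iD_{H_i}=0$, where each $H_i^\circ$ is $G$-irreducible. Then for each $G$-irreducible connected subgroup $X$ we have $\sum c_i/|H_i:H_i^\circ|=0$, the sum being over those $i$ for which $H_i^\circ$ is torally conjugate to $X$.*

**Corollary 4.** *Let $K=\mathbb C$, let $G$ be semisimple and let $X$ be a $G$-irreducible connected subgroup. There is a rational linear combination $r_X$ of $G$-modules such that, for every $G$-irreducible connected subgroup $Y$, the value $D_Y(r_X)$ is $1$ if $Y$ is torally conjugate to $X$ and is $0$ otherwise.*

Neither hypothesis of Theorem 1 can be dropped. For irreducibility this is shown by [AYY], and for connectedness we give an example in Section 8. Thus we answer Langlands' question for connected elliptic subgroups, but not for all the subgroups that arise in his programme.

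The reduction to an identity between root systems (Proposition 3.4) and the polynomials of Section 6.1 are due to Larsen and Pink. For reduced root systems, Proposition 6.1 is covered by the much more general analysis in [LP] and [Yu], and we include a short direct proof. We claim no novelty for $G=\mathrm{GL}_n(\mathbb C)$. The main new step is Proposition 5.1, which shows that irreducibility excludes the root systems in which the relevant linear relations occur.

## 2. Notation

Subgroups are closed and smooth, and intersections and preimages carry their reduced structure. Modules are rational and finite-dimensional. We write $L(G)$ for the Lie algebra of $G$.

For a torus $T$, let $X^*(T)$ and $X_*(T)$ be its groups of characters and cocharacters. If $T\le G$, then $\Gamma(T)=N_G(T)/C_G(T)$ is a finite group acting on both. If $T$ is a maximal torus of a connected reductive subgroup $X$, then $\Phi(X,T)\subseteq X^*(T)$ is the root system of $X$, and the Weyl group $W_X$ is a subgroup of $\Gamma(T)$.

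Root systems need not be reduced. A *subsystem* of a root system $\Psi$ is a subset $\Theta$ that is stable under the reflections in its own elements. It is *full* if it is reduced and spans the same space as $\Psi$. We write $\delta_\Theta$ for the half-sum of a positive system of $\Theta$. In the group algebra of the root lattice we put
$$\Delta_\Theta=\prod_{\alpha\in\Theta}(1-e^\alpha),\qquad F_\Theta=\sum_{w\in W(\Psi)}w\Delta_\Theta .$$
The element $F_\Theta$ depends only on the $W(\Psi)$-class of $\Theta$. A tilde, as in $\tilde A_2$, indicates a subsystem consisting of short roots.

The system $BC_n$ has roots $\pm e_i$, $\pm 2e_i$ and $\pm e_i\pm e_j$ for $1\le i\ne j\le n$. These are the only irreducible root systems that are not reduced.

## 3. Preliminaries

**Lemma 3.1.** *Let $X$ be a $G$-irreducible connected subgroup with maximal torus $T$. Then $X$ is reductive, and the subspace of $X^*(T)\otimes\mathbb R$ spanned by $\Phi(X,T)$ depends only on $T$.*

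*Proof.* The group $X$ is reductive by the Borel–Tits theorem [BT]. The torus $Z(X)^\circ$ is central in $G$, since otherwise its centraliser is a proper Levi subgroup containing $X$. Hence $Z(X)^\circ=(T\cap Z(G))^\circ$. The roots span the annihilator of this torus. ∎

An irreducible subgroup of $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$ stabilises no non-zero totally singular subspace. We reserve the term *totally isotropic* for subspaces on which the bilinear form vanishes. The two notions differ only for orthogonal groups with $p=2$.

If a module with an invariant non-degenerate symmetric or alternating form has no non-zero totally isotropic submodule, then it is an orthogonal sum of non-degenerate irreducible submodules. Indeed, each irreducible submodule is non-degenerate, and we may pass to its perpendicular space.

**Lemma 3.2** ([St, Lemma 79]). *Let $p\ne2$, let $X$ be semisimple, and let $2\rho^\vee$ be the sum of its positive coroots. The invariant form on a self-dual irreducible $X$-module of highest weight $\lambda$ is symmetric if $\langle\lambda,2\rho^\vee\rangle$ is even, and alternating if it is odd.*

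Every root of $X$ pairs evenly with $2\rho^\vee$. So $\langle\mu,2\rho^\vee\rangle$ has the same parity for all weights $\mu$ of an irreducible module.

**Lemma 3.3.** *Let $X$ be a connected reductive subgroup with maximal torus $T$. Then $D_X(V)$ is the constant term of $|W_X|^{-1}\,\Delta_{\Phi(X,T)}\cdot\mathrm{ch}(V\downarrow T)$.*

*Proof.* The Euler characteristic is well defined and additive on finite-dimensional $X$-modules. On the induced module $H^0(\lambda)$ it is $1$ if $\lambda=0$ and $0$ otherwise [Ja, II.4]. The constant term in the statement has the same properties, by the orthogonality of Weyl characters. The classes of the $H^0(\lambda)$ span the Grothendieck group. ∎

Fix a maximal torus $T_G$ of $G$, with Weyl group $W$, and let $S=\mathrm{Hom}(X^*(T_G),\mathrm U(1))$. This is a compact torus, whatever the value of $p$. Each subtorus $T\le T_G$ defines a subtorus $S_T=\mathrm{Hom}(X^*(T),\mathrm U(1))$ of $S$, with Haar probability measure $dS_T$. Distinct $T$ give distinct $S_T$.

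If $X$ has maximal torus $T\le T_G$, put
$$\mu_X=\frac1{|W||W_X|}\sum_{w\in W}w_*\big(\Delta_{\Phi(X,T)}\,dS_T\big).$$
By Lemma 3.3 we have $D_X(V)=\int_S\mathrm{ch}\,V\,d\mu_X$. Characters of $G$-modules span a dense subspace of the $W$-invariant continuous functions on $S$. Hence $\sum c_iD_{X_i}=0$ if and only if $\sum c_i\mu_{X_i}=0$.

**Proposition 3.4** (compare [LP, §1]). *Let $X_1,\dots,X_k$ be connected reductive subgroups with maximal tori $T_i\le T_G$, and assume that $T_i=T_j$ whenever these tori are conjugate in $G$. Suppose that $\sum c_i\mu_{X_i}$ vanishes on a neighbourhood of $1\in S$. Then it vanishes identically, and for each torus $T$ among the $T_i$ we have*
$$\sum_{i:\,T_i=T}\frac{c_i}{|W_{X_i}|}\sum_{\gamma\in\Gamma(T)}\Delta_{\gamma\Phi(X_i,T)}=0.\tag{3.1}$$

*Proof.* Write $\sum c_i\mu_{X_i}=\sum f_U\,dS_U$, a finite sum over distinct subtori $U\le T_G$, where $f_U$ is a trigonometric polynomial on $S_U$. Suppose that some $f_U$ is non-zero, and choose such a $U$ of least dimension. Every other measure in the sum restricts to zero on $S_U$. So $f_U$ vanishes near $1$, and hence on the connected group $S_U$. This contradiction shows that all the $f_U$ are zero.

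By the conjugacy of maximal tori in $C_G(T)$, the stabiliser of $T$ in $W$ maps onto $\Gamma(T)$. Therefore $f_T$ is a positive multiple of the left-hand side of (3.1). ∎

## 4. Strategy for the proof of Theorem 1

By Proposition 3.4 it is enough to consider irreducible connected subgroups $X_1,\dots,X_k$ with a common maximal torus $T$. Write $\Gamma=\Gamma(T)$, and let $\mathcal R$ be the set of all $\Gamma$-translates of the root systems $\Phi(X_i,T)$. Each member of $\mathcal R$ is the root system of an irreducible connected subgroup with maximal torus $T$. Put
$$\Psi=\bigcup_{\Phi\in\mathcal R}\Phi .$$

Choose a $\Gamma$-invariant inner product on $X^*(T)\otimes\mathbb R$. If $\alpha\in\Phi\in\mathcal R$, then the reflection in $\alpha$ lies in $\Gamma$. It is therefore the orthogonal reflection, and it preserves $\Psi$. In particular the coroot $\alpha^\vee\in X_*(T)$ does not depend on $\Phi$.

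It follows that $\Psi$ is a root system, possibly not reduced, with $W(\Psi)\le\Gamma$. By Lemma 3.1, every member of $\mathcal R$ is a full subsystem of $\Psi$.

We need the elements $F_\Theta$ to be linearly independent as $\Theta$ runs over the classes of full subsystems of $\Psi$. This can fail when $\Psi$ has a component $BC_n$ with $n$ large, and the examples in [LP] arise in this way. In Section 5 we use irreducibility to show that only $n\le4$ can occur. In Section 6 we prove linear independence for all the remaining root systems. Section 7 combines the two results.

## 5. Non-reduced components

We keep the notation of Section 4.

**Proposition 5.1.** *If $\Psi$ has a component of type $BC_n$, then $n\le4$.*

There is a central isogeny onto $G$ from a product $Z\times G_1\times\dots\times G_t$, where $Z$ is a torus and the $G_j$ are simple and simply connected. Replace $T$, and each subgroup under discussion, by the identity component of its preimage. This replaces each subgroup by a central cover, and so preserves irreducibility and identifies the root systems. We may therefore assume that $G$ is this product.

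Use the standard coordinates on the component $BC_n$, and put $\varepsilon_i=(2e_i)^\vee\in X_*(T)$. Then
$$\langle e_i,\varepsilon_l\rangle=\delta_{il},\qquad e_i^\vee=2\varepsilon_i.\tag{5.1}$$
By the definition of $\Psi$, there are irreducible connected subgroups $X$ and $Y$ with maximal torus $T$ such that $2e_1$ is a root of $X$ and $e_1$ is a root of $Y$.

The $e_1$-root space of $L(Y)$ has non-zero projection to some $L(G_j)$. Fix such a $j$, write $M=G_j$, and let $\pi:G\to M$ be the projection. Then $e_1$ is a weight of $T$ on $L(M)$. The groups $\pi(X)$ and $\pi(Y)$ are $M$-irreducible.

We show that $M$ cannot be classical, and that $n\le 4$ if $M$ is exceptional. When $M$ is classical, $V$ denotes its natural module.

### 5.1. $M$ is of type $A$, or $M$ is classical and $p\neq2$

Choose a positive system for $X$ in which $2e_1$ is simple, and let $2\rho^\vee$ be the sum of the positive coroots. Then $\langle 2e_1,2\rho^\vee\rangle=2$, so $\langle e_1,2\rho^\vee\rangle=1$. We obtain a contradiction by showing that every weight of $T$ on $L(M)$ pairs evenly with $2\rho^\vee$.

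If $M$ is of type $A$, then $V\downarrow X$ is irreducible. The weights of $L(M)$ are differences of weights of $V$, so they lie in the root lattice of $X$ and pair evenly with $2\rho^\vee$.

Otherwise $V\downarrow X$ is an orthogonal sum of non-degenerate irreducible modules. These are all orthogonal or all symplectic, and the central torus of $X$ acts trivially on them. By Lemma 3.2, the parity of $\langle\mu,2\rho^\vee\rangle$ is the same for all weights $\mu$ of $V$. Each weight of $L(M)$ is a sum of two weights of $V$, so again it pairs evenly with $2\rho^\vee$.

### 5.2. $M$ is of type $B$, $C$ or $D$ and $p=2$

Here we work with $Y$. After renumbering, the component of $\Phi(Y,T)$ containing $e_1$ is of type $B_m$, for some $m\ge1$, with short roots $\pm e_1,\dots,\pm e_m$. Let $\mathfrak n\subseteq L(Y)$ be the sum of the corresponding $2m$ root spaces, with root vectors $E_{\pm e_i}$.

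By (5.1) the differential of $e_i^\vee$ is zero, so $[E_{e_i},E_{-e_i}]=0$. The structure constant for two orthogonal short roots is $\pm2$, which is also zero. Hence $\mathfrak n$ is abelian. The same two facts, together with the formulae for the adjoint action of root elements, show that $\mathfrak n$ is $Y$-stable.

The $E_{\pm e_i}$ act on any $Y$-module as commuting nilpotent operators, so their common kernel is a non-zero submodule. Therefore
$$\mathfrak n\text{ annihilates every completely reducible }Y\text{-module.}\tag{5.2}$$
Let $\bar{\mathfrak n}$ be the image of $\mathfrak n$ in $L(M)$. It is non-zero by the choice of $M$. It is abelian and $Y$-stable, and all its $T$-weights are non-zero.

**Type $C$.** The module $V\downarrow Y$ is completely reducible, and $L(M)$ acts faithfully on $V$. This contradicts (5.2).

**Type $B$.** Here $M=\mathrm{Spin}(V)$ with $\dim V$ odd. Let $\bar V$ be the quotient of $V$ by the radical of the bilinear form.

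On a totally isotropic subspace of $V$ the quadratic form is the square of a linear form. So a non-zero totally isotropic submodule of $\bar V$ would lift to a totally singular submodule of $V$ of the same dimension. Hence $\bar V\downarrow Y$ has no non-zero totally isotropic submodule, and it is completely reducible. By (5.2), $\bar{\mathfrak n}$ lies in the kernel $\mathfrak k$ of the action of $L(M)$ on $\bar V$.

The ideal $\mathfrak k$ is spanned by the short root vectors of $M$ and one further element $z$, which is the differential of any coroot belonging to a short root. The element $z$ is fixed by $M$, and it is non-zero because $M$ is simply connected. Two short root vectors have bracket $z$ if their roots are opposite, and they commute otherwise.

Now $\mathfrak k/Kz$ has the same character as the irreducible module $\bar V$, so it is isomorphic to $\bar V$. The bracket induces on it a non-zero invariant form, which must be a multiple of the given one. Since $\bar{\mathfrak n}$ has no zero weight, it embeds in $\mathfrak k/Kz$. Since it is abelian, its image is a non-zero totally isotropic $Y$-submodule of $\bar V$. This is a contradiction.

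**Type $D$.** Here $M=\mathrm{Spin}(V)$ with $\dim V$ even. The kernel of the action of $L(M)$ on $V$ has weight zero, so $\bar{\mathfrak n}$ acts non-trivially on $V$. By (5.2), $V\downarrow Y$ is not completely reducible, and so it has a non-zero totally isotropic submodule $U$.

The singular vectors of $U$ form a totally singular submodule of codimension at most $1$ in $U$. Therefore $U$ is spanned by a non-singular vector $v$, which $Y$ fixes. So $\pi$ maps $Y$ into the connected stabiliser $\mathrm{Spin}(v^\perp)$ of $v$. The odd-dimensional space $v^\perp$ has no non-zero totally singular $Y$-submodule. The argument for type $B$, applied to $v^\perp$, gives a contradiction.

### 5.3. $M$ is of exceptional type

Choose a maximal torus of $M$ containing $\pi(T)$, and let $\Lambda$ be its cocharacter lattice. The group $\Gamma$ permutes the weights of $T$ on $L(M)$, preserving multiplicities, and it contains $W(BC_n)$. So every $e_i$ is such a weight, say $e_i=\beta_i\circ\pi$ for a root $\beta_i$ of $M$.

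By (5.1) we have $\langle\beta_i,\pi\varepsilon_l\rangle=\delta_{il}$. Thus the $\pi\varepsilon_i$ form a basis of a direct summand $N$ of $\Lambda$, of rank $n$. This proves that $n\le4$ when $M$ is $G_2$ or $F_4$.

Now let $M$ be of type $E_6$, $E_7$ or $E_8$. Then $\Lambda$, with its standard form, is a direct summand of the even unimodular lattice $\Lambda_8$ of type $E_8$. The form $(\pi a,\pi b)$ on $X_*(T)$ is a positive multiple of
$$\sum_\mu\langle\mu,a\rangle\langle\mu,b\rangle,$$
where $\mu$ runs over the weights of $T$ on $L(M)$, counted with multiplicity. It is therefore invariant under $W(BC_n)$. It follows that the Gram matrix of the $\pi\varepsilon_i$ is $dI_n$ for some even $d\geq2$. Hence $N^*/N\cong(\mathbb Z/d)^n$.

Since $\Lambda_8$ is unimodular and $N$ is a direct summand, the natural map $\Lambda_8\to N^*$ is surjective. So $(\mathbb Z/d)^n$ is a quotient of $\Lambda_8/N\cong\mathbb Z^{8-n}$. Therefore $n\le 8-n$.

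This completes the proof of Proposition 5.1. ∎

## 6. Full subsystems

In this section $\Psi$ is an abstract root system.

**Proposition 6.1.** *Let $\Psi$ be an irreducible root system which is either reduced or of type $BC_n$ with $n\le4$. As $\Theta$ runs over the $W(\Psi)$-classes of full subsystems, the elements $F_\Theta$ are linearly independent.*

The only full subsystem of $A_n$ is $A_n$ itself. We treat the other types in turn.

### 6.1. $\Psi$ is of type $B_n$, $C_n$ or $D_n$

Regard $\Psi$ as a subset of $BC_n$. A full subsystem of $BC_n$ is obtained by partitioning the coordinates into blocks and placing on each block a system $B_m$ or $C_m$ with $m\geq1$, or $D_m$ with $m\ge2$. Such a subsystem is stable under all sign changes. Hence its $W(\Psi)$-class is determined by the types and sizes of its blocks.

Following [LP], apply the linear map
$$e^{a_1e_1+\dots+a_ne_n}\longmapsto x_{|a_1|}\cdots x_{|a_n|}$$
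into the polynomial ring $\mathbb C[x_0,x_1,\dots]$. This map is invariant under signed permutations. By the Weyl denominator formula, it sends $\Delta_\Theta/|W(\Theta)|$ to the same polynomial as
$$\sum_{w\in W(\Theta)}\mathrm{sgn}(w)\,e^{\delta_\Theta-w\delta_\Theta}.$$
So $F_\Theta$ is sent to a positive multiple of the product, over the blocks of $\Theta$, of the corresponding $m\times m$ determinants
$$b_m=\det(x_{|i-j|}-x_{i+j-1}),\quad c_m=\det(x_{|i-j|}-x_{i+j}),\quad d_m=\tfrac12\det(x_{|i-j|}+x_{i+j-2}).$$
Distinct classes give distinct formal monomials in the $b_m$, $c_m$ and $d_m$. We put $b_0=c_0=1$, and note that $d_1=x_0$, although there are no blocks of type $D_1$. All these polynomials take the value $1$ at $(1,0,0,\dots)$.

The variables of highest index in $b_m$, $c_m$ and $d_{m+1}$ are $x_{2m-1}$, $x_{2m}$ and $x_{2m}$, respectively. They occur linearly, with coefficients $-b_{m-1}$, $-c_{m-1}$ and $d_m$.

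In particular the polynomials $b_1,d_2,b_2,d_3,\dots$ have distinct variables of highest index, and so are algebraically independent. This proves the proposition for $B_n$ and $D_n$.

For $C_n$, consider
$$h_m=d_mc_m+c_{m-1}d_{m+1},$$
which does not involve $x_{2m}$. We have $h_1=2x_0^2-2x_1^2$. For $m\ge2$, expanding the determinants shows that the coefficient of $x_{2m-1}^2$ in $h_m$ is
$$-(d_mc_{m-2}+c_{m-1}d_{m-1}).\tag{6.1}$$
This is non-zero, since its value at $(1,0,0,\dots)$ is $-2$.

Thus $h_m$ involves $x_{2m-1}$ but not $x_{2m}$, while $c_m$ involves $x_{2m}$. So $c_m$ and $d_{m+1}$ are algebraically independent over $\mathbb C(x_0,\dots,x_{2m-2})$, a field containing all the earlier pairs. By induction $c_1,d_2,c_2,d_3,\dots$ are algebraically independent. This proves the proposition for $C_n$.

### 6.2. $\Psi$ is of type $BC_n$ with $n\le4$

We have
$$b_1=x_0-x_1,\qquad c_1=x_0-x_2,\qquad d_2=x_0(4b_1-c_1)-2b_1^2.$$
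Hence $b_1,c_1,d_2$ are algebraically independent. So are $b_1,c_1,d_2,b_2$, because $b_2$ involves $x_3$.

Consider a linear relation among the monomials of degree $n$, where $b_m$, $c_m$ and $d_m$ have degree $m$. After multiplying by a power of $b_1$ we may assume that $n=4$. Below, $\ell$ denotes a linear form in $b_1$ and $c_1$.

The coefficients of $x_8$ and then $x_7$ show that $c_4$ and $b_4$ do not occur. The terms involving $x_6$ have the form $\lambda d_4+\ell c_3$, and they give $\lambda d_3-\ell c_2=0$. Taking the coefficient of $x_4$ in this equation gives $\lambda d_2+\ell c_1=0$, so $\lambda=\ell=0$. Next, the coefficient of $x_5$ shows that $b_3$ does not occur, and the coefficient of $x_4^2$ shows that $c_2^2$ does not occur.

What remains is
$$qc_2+\ell d_3+s=0,$$
where $q$ and $s$ are polynomials in $b_1,c_1,d_2,b_2$ of degrees $2$ and $4$. The coefficient of $x_4$ gives $qc_1=\ell d_2$. Hence $\ell=\nu c_1$ and $q=\nu d_2$ for a scalar $\nu$, and the relation becomes $\nu h_2+s=0$.

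By (6.1), the coefficient of $x_3^2$ in $h_2$ is $-2(x_0^2-x_1^2)$. The coefficient of $x_3^2$ in $s$ comes only from the monomial $b_2^2$, so it is a scalar multiple of $(x_0-x_1)^2$. Therefore $\nu=0$. Then $s=0$, and the relation is trivial.

### 6.3. $\Psi$ is of exceptional type

Suppose that $\sum a_\Theta F_\Theta=0$ is a non-trivial relation. We make two observations about the classes that occur in it.

**(a)** The largest value of $|\delta_\Theta|$ is attained at least twice.

Indeed, the exponents in $\Delta_\Theta$ have length at most $2|\delta_\Theta|$. Those of that length are the $W(\Theta)$-conjugates of $2\delta_\Theta$, and they all have the same non-zero coefficient. So they do not cancel in $F_\Theta$.

**(b)** The classes with the least value of $|\Theta|$ satisfy $\sum a_\Theta f_\Theta=0$, where
$$f_\Theta(v)=\sum_{w\in W(\Psi)}\prod_{\alpha\in\Theta^+}(w\alpha,v)^2.$$
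In particular, this least value is attained at least twice.

To see this, substitute $e^\alpha\mapsto\exp(\sqrt{-1}\,(\alpha,v))$. Then $\Delta_\Theta$ becomes
$$\prod_{\alpha\in\Theta^+}\big(2-2\cos(\alpha,v)\big)\geq0.$$
The lowest term in the Taylor series of $F_\Theta$ is therefore the non-zero form $f_\Theta$, which has degree $|\Theta|$.

The classes of subsystems are well known; see [DPR]. For $E_6$, $E_7$ and $E_8$ the full ones are listed in Table 1, with one class of each type. In each case no two of them have the same number of roots, which contradicts (b).

**Table 1.** Full subsystems in type $E$, with their numbers of roots.

| $\Psi$ | Full subsystems |
|---|---|
| $E_6$ | $E_6$ (72), $A_1A_5$ (32), $A_2^3$ (18) |
| $E_7$ | $E_7$ (126), $A_1D_6$ (62), $A_7$ (56), $A_2A_5$ (36), $A_1^3D_4$ (30), $A_1A_3^2$ (26), $A_1^7$ (14) |
| $E_8$ | $E_8$ (240), $A_1E_7$ (128), $D_8$ (112), $A_2E_6$ (78), $A_8$ (72), $A_1^2D_6$ (64), $A_1A_7$ (58), $A_3D_5$ (52), $D_4^2$ (48), $A_4^2$ (40), $A_1A_2A_5$ (38), $A_1^4D_4$ (32), $A_1^2A_3^2$ (28), $A_2^4$ (24), $A_1^8$ (16) |

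For $G_2$ and $F_4$, normalise long roots to have squared length $2$.

The full subsystems of $G_2$ are $G_2$, $A_2$, $\tilde A_2$ and $A_1\tilde A_1$. Their values of $|\delta_\Theta|^2$ are $14/3$, $2$, $2/3$ and $2/3$. By (a) the first two do not occur in the relation. The last two have $6$ and $4$ roots, which contradicts (b).

The sixteen classes for $F_4$ are given in Table 2.

**Table 2.** Full subsystems of $F_4$.

| $\Theta$ | $\lvert\delta_\Theta\rvert^2$ | $\Theta$ | $\lvert\delta_\Theta\rvert^2$ |
|---|---|---|---|
| $F_4$ | $39$ | $B_2^2$ | $5$ |
| $B_4$ | $21$ | $B_2A_1^2$ | $7/2$ |
| $C_4$ | $15$ | $\tilde A_3A_1$ | $3$ |
| $D_4$ | $14$ | $B_2\tilde A_1^2$ | $3$ |
| $B_3\tilde A_1$ | $9$ | $A_2\tilde A_2$ | $3$ |
| $C_3A_1$ | $15/2$ | $A_1^4$ | $2$ |
| $\tilde D_4$ | $7$ | $A_1^2\tilde A_1^2$ | $3/2$ |
| $A_3\tilde A_1$ | $21/4$ | $\tilde A_1^4$ | $1$ |

By (a), only the six classes with $|\delta_\Theta|^2\le3$ can occur. The three with the fewest roots are $A_1^4$, $A_1^2\tilde A_1^2$ and $\tilde A_1^4$, which have eight roots each. We claim that their forms $f_\Theta$ are linearly independent. Note that $f_\Theta(v)\neq0$ exactly when some conjugate of $\Theta$ has no root orthogonal to $v$.

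In the usual coordinates for $F_4$, take $v$ to be the short root $e_1$. There are four mutually orthogonal roots of the form $\frac12(\pm1,\pm1,\pm1,\pm1)$, so $f_{\tilde A_1^4}(v)\ne0$. Two orthogonal long roots, neither of them orthogonal to $v$, are $e_1+e_j$ and $e_1-e_j$ up to sign, and they span a plane containing $v$. So the other two forms vanish at $v$.

By the similarity that exchanges long and short roots, only $f_{A_1^4}$ is non-zero at a long root. Since $f_{A_1^2\tilde A_1^2}$ is not the zero form, the claim follows. By (b), these three classes do not occur.

Finally, evaluate the relation at the character $t$ of the root lattice that sends each simple root $\alpha_1,\dots,\alpha_4$ to a primitive cube root of unity $\omega$. The highest root has height $11$, so $t$ also sends the lowest root $\alpha_0$ to $\omega$. Hence $t$ is non-trivial on every root of the subsystem $A_2\tilde A_2$ with base $\alpha_0,\alpha_1,\alpha_3,\alpha_4$. As all the terms of $F_{A_2\tilde A_2}(t)$ are non-negative, we have $F_{A_2\tilde A_2}(t)>0$.

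On the other hand, a character of order dividing $3$ is trivial on some root of any system of type $B_2$ or $A_3$. So $F_{B_2\tilde A_1^2}$ and $F_{\tilde A_3A_1}$ vanish at $t$, and therefore $A_2\tilde A_2$ does not occur. The two remaining classes have $12$ and $14$ roots, which contradicts (b).

This completes the proof of Proposition 6.1. ∎

## 7. Proof of Theorem 1

Suppose that $\sum c_iD_{X_i}=0$. Conjugate the $X_i$ so that the hypotheses of Proposition 3.4 hold, and fix one of the tori $T$. We show that $c_i=0$ whenever $T_i=T$. Form $\Gamma$, $\mathcal R$ and $\Psi$ as in Section 4 from the $X_i$ with $T_i=T$. Since no two of these subgroups are torally conjugate, their root systems lie in distinct $\Gamma$-orbits.

Let $\Psi_1,\dots,\Psi_s$ be the irreducible components of $\Psi$. The group algebra of $\mathbb Z\Psi$ is the tensor product of the group algebras of the $\mathbb Z\Psi_a$. If $\Theta$ is a full subsystem of $\Psi$, then each $\Theta\cap\Psi_a$ is full in $\Psi_a$, and
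$$F_\Theta=F_{\Theta\cap\Psi_1}\otimes\dots\otimes F_{\Theta\cap\Psi_s}.$$
By Proposition 5.1, each $\Psi_a$ satisfies the hypothesis of Proposition 6.1. So the $F_\Theta$ are linearly independent as $\Theta$ runs over the $W(\Psi)$-classes of full subsystems of $\Psi$.

Since $W(\Psi)\le\Gamma$, the sum $\sum_{\gamma\in\Gamma}\Delta_{\gamma\Phi(X_i,T)}$ is a combination, with positive coefficients, of the $F_\Theta$ for $\Theta$ in the $\Gamma$-orbit of $\Phi(X_i,T)$. Different values of $i$ involve disjoint sets of classes. Equation (3.1) now forces $c_i=0$. ∎

## 8. Corollaries

**Proof of Corollary 1.** Theorem 1 shows that (1) implies (2).

Assume (2), and conjugate so that $X$ and $Y$ have the same maximal torus $T$ and the same roots. They then have the same coroots, as noted in Section 4. By the isomorphism theorem for reductive groups [Ja, II.1], there is an isomorphism $X\to Y$ which is the identity on $T$. Composition factors are determined by $T$-characters, so (3) holds.

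Finally, (3) implies (1), because $D_X(V)$ depends only on the composition factors of $V\downarrow X$. ∎

**Proof of Corollary 2.** Let $\varphi:X\to Y$ be the isomorphism in Corollary 1(3).

In cases (1) and (2), the module $V$ is completely reducible for both groups. So there is $g\in\mathrm{GL}(V)$ with $gxg^{-1}=\varphi(x)$ for all $x\in X$. For $G=\mathrm{SL}(V)$ we rescale $g$ to have determinant $1$.

For the other groups, $V$ is an orthogonal sum of pairwise non-isomorphic, non-degenerate irreducible modules, both for $X$ and for $Y$ [LT, Lemma 2.2]. The element $g$ matches these summands. An invariant bilinear form on an irreducible module is unique up to a scalar, so we may rescale $g$ on each summand to make it an isometry.

In case (3), $X$ and $Y$ have the same composition factors on $L(G)$. By [Th, Corollary 1], such subgroups are $\mathrm{Aut}(G)$-conjugate, apart from the stated pairs. We exclude $(E_8,3)$ because the subgroup found in [CST] does not appear in the 2016 version of [Th]. ∎

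**Proof of Corollary 3.** We first show that, for arbitrary reductive subgroups $H_i$,
$$\sum c_iD_{H_i}=0\quad\Longrightarrow\quad\sum\frac{c_i}{|H_i:H_i^\circ|}\,D_{H_i^\circ}=0.\tag{8.1}$$

Conjugate so that a maximal compact subgroup of each $H_i$ lies in a fixed maximal compact subgroup of $G$. The space of conjugacy classes of the latter is $S/W$. The function $D_{H_i}$ is given by integrating characters against the image in $S/W$ of Haar measure.

The non-identity components have compact image in $S/W$, and this image does not contain $1$. So near $1$ the measure of $H_i$ agrees with $\mu_{H_i^\circ}/|H_i:H_i^\circ|$. Now (8.1) follows from Proposition 3.4, and part (2) follows from (8.1) and Theorem 1.

For (1), apply (8.1) to $D_H-D_{H'}$. Evaluating on the trivial module shows that $H$ and $H'$ have the same number of components. Hence $D_{H^\circ}=D_{(H')^\circ}$. Evaluating on $L(G)$ shows that the centralisers of $H^\circ$ and $(H')^\circ$ have the same dimension.

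In characteristic $0$, a connected reductive subgroup is $G$-irreducible if and only if its connected centraliser is $Z(G)^\circ$. This is because the centraliser is reductive, and a reductive subgroup of a parabolic subgroup lies in a Levi factor. So $(H')^\circ$ is $G$-irreducible, and Corollary 1 applies. ∎

**Proof of Corollary 4.** Irreducible connected subgroups of $G$ are semisimple, and in characteristic $0$ there are only finitely many conjugacy classes of connected semisimple subgroups [Ri]. Let $X_1,\dots,X_k$ represent the toral conjugacy classes of irreducible connected subgroups. By Theorem 1, the map $(D_{X_1},\dots,D_{X_k})$ from the rational representation ring of $G$ to $\mathbb Q^k$ is surjective. Take $r_X$ to be a preimage of the appropriate basis vector. ∎

Finally, we show that Theorem 1 does not extend to disconnected subgroups, even if their identity components are irreducible. Let $G=\mathrm{Sp}_{12}(\mathbb C)$, and let $X=\mathrm{SL}_2$ act as the orthogonal sum of its irreducible modules of dimensions $2$, $4$ and $6$. Then $X$ is $G$-irreducible.

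Let $E$ be the Klein four-group acting by signs on the first two summands, and let $E_1,E_2,E_3$ be its subgroups of order $2$. Decomposing $V^X$ into characters of $E$ gives
$$D_X+2D_{XE}=D_{XE_1}+D_{XE_2}+D_{XE_3}.$$
This relation is non-trivial, since $D_X$ differs from the other four functions by Corollary 3(1).
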